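\documentclass[aps,prl,onecolumn,11pt]{revtex4-1}
\usepackage{amssymb,amsmath,amsfonts,amsthm,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{algorithm}{Algorithm}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sK}{\mathcal{K}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\sS}{\mathcal{S}}
\newcommand{\worm}{\mathcal{W}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\mix}{t_{\mathrm{mix}}}
\newcommand{\rel}{t_{\mathrm{rel}}}
\newcommand{\tint}{\tau_{\mathrm{int}}}
\newcommand{\symdif}{\triangle}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{The worm algorithm for the Ising model decorrelates in near-linear time\\ in four or more dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Prokofiev-Svistunov (or \emph{worm}) algorithm for the zero-field Ising ferromagnet on the torus $\ZZ_L^d$, $d\ge4$,
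decorrelates in $L^d$ steps, up to logarithmic factors, uniformly up to and at the critical point. The bound is optimal up to these factors.
It holds for mixing from warm starts, and for the integrated autocorrelation time of every observable whose range is polynomially bounded
in units of its standard deviation. It follows from a weak Poincar\'e inequality, valid on all graphs of bounded degree, whose constant is
governed by the bubble diagram.
\end{abstract}
\maketitle

The main obstacle to Monte Carlo simulation near a continuous phase transition is critical slowing down. On a critical lattice with
$n=L^d$ sites, a Markov chain typically needs about $nL^z$ local updates to produce an independent sample, and the dynamic exponent $z$
decides which system sizes are within reach~\cite{Sokal97}.

Single-spin dynamics for the Ising model has $z\approx2$. The Swendsen-Wang algorithm~\cite{SW87} does much better, but it does not remove
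the problem even in mean-field theory: on the critical complete graph it needs of order $n^{1/4}$ global updates~\cite{LNNP14}.

The worm algorithm of Prokofiev and Svistunov (PS)~\cite{PS01} moves a pair of defects through the high-temperature graphs of the model,
one edge at a time. Deng, Garoni and Sokal~\cite{DGS07} observed that it obeys a Li-Sokal bound~\cite{LiSokal89}, $z\ge\alpha/\nu$, and
their simulations suggest that equality holds in three dimensions. El\c{c}i et al.~\cite{Elci18} simulated worm algorithms in up to five
dimensions and on the complete graph, where they found an exponent close to zero for a reversible variant. These studies suggest that the
PS algorithm has $z=0$ from the upper critical dimension onwards, although its moves are local and reversible.

Rigorous bounds have remained far from this prediction. Collevecchio, Garoni, Hyndman and Tokarev~\cite{CGHT14} proved that the PS
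algorithm mixes in polynomial time on every graph. They bounded its relaxation and autocorrelation times on lattices by $O(n^7)$, later
improved to $O(n^5)$~\cite{CGHT16}, and asked for the true behaviour at criticality, in particular on $\ZZ_L^3$. Their canonical paths,
which go back to Jerrum and Sinclair~\cite{JS93}, have since been adapted to random-cluster dynamics~\cite{GJ18}, to weighted
worms~\cite{GoldbergJerrum} and to the decoding of quantum codes~\cite{TBP26}. Feng, Guo and Zhang~\cite{FGZ26} recently showed that
random-cluster dynamics mixes in $O(n^2\log n)$ steps on graphs of bounded degree. Near-linear sampling is known at the tree uniqueness
threshold~\cite{Miao26}, which lies strictly inside the high-temperature phase of $\ZZ^d$. We know of no matching upper and lower bounds
for the PS algorithm at the critical point of a lattice.

In this Letter, we obtain such bounds in every dimension $d\ge4$. We show that the PS algorithm decorrelates in $n^{1+o(1)}$ steps on the
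critical torus, so that $z=0$. Here decorrelation refers to integrated autocorrelation times, which determine the error bars of a
simulation, and to mixing from warm starts. We do not obtain a matching bound for the worst-case spectral gap, and the case $d=3$ remains open.

Let $P$ be a lazy reversible transition matrix on a finite set, with stationary distribution $\pi$ and inverse spectral gap $\rel$.
Write $\sE(f)=\la f,(1-P)f\ra_\pi$ for its Dirichlet form. For a non-constant observable $f$ and an initial distribution $\mu$, put
$$
\tint(f)=\frac12+\sum_{t\ge1}\frac{\mathrm{Cov}_\pi(f,P^tf)}{\Var_\pi(f)},\qquad
\mix(\mu,\delta)=\min\{t:\|\mu P^t-\pi\|_{\mathrm{TV}}\le\delta\}.
$$
We call $\mu$ \emph{$\Gamma$-warm} if $\mu\le\Gamma\pi$.

Now let $G=(V,E)$ be a connected graph with $n\ge2$ vertices and maximum degree at most $\Delta$. Let $g(u,v)=\la\sigma_u\sigma_v\ra$ be
the two-point function of the zero-field Ising model on $G$ at inverse temperature $\beta$, and put $x=\tanh\beta$. Define
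$$
\chi_v=\sum_u g(u,v),\qquad \chi=\max_v\chi_v,\qquad \rho=\frac{\chi}{\min_v\chi_v},\qquad B=\max_v\sum_u g(u,v)^2 .
$$
Thus $\chi$ is the susceptibility (without a factor $\beta$), $B$ is the \emph{bubble diagram}, and $\rho=1$ on vertex-transitive graphs.

For $A\subseteq E$, let $\partial A$ be the set of vertices of odd degree in $A$, and let $\C_k=\{A:|\partial A|=k\}$. The PS algorithm
lives on $\worm=\C_0\cup\C_2$. It is reversible for the distribution $\pi$ that is proportional to $nx^{|A|}$ on $\C_0$ and to $2x^{|A|}$
on $\C_2$. We use the version of~\cite{CGHT14}.

\begin{algorithm}[PS algorithm]
From $A\in\worm$, pick $y$ uniformly from $\partial A$, or from $V$ if $\partial A$ is empty. Pick a uniform neighbour $y'$ of $y$ and
put $A'=A\symdif\{yy'\}$. Move to $A'$ with probability $\frac12\min\{1,\vartheta x^{|A'|-|A|}\}$, where $\vartheta=\deg(y)/\deg(y')$ if
$A,A'\in\C_2$, and $\vartheta=1$ otherwise.
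\end{algorithm}

Our main result is a weak Poincar\'e inequality for this chain. Such inequalities were introduced in~\cite{Liggett91,RW01}, and have
been used for sampling from warm starts in~\cite{EEGP23,HMRW24}.

\begin{theorem}\label{thm:wpi}
Let $0<\beta_0\le\beta\le\beta_1$. There is a constant $C=C(\Delta,\beta_0,\beta_1)$ such that, for every $f:\worm\to\mathbb R$ and
every $r\in(0,1/2]$,
$$
\Var_\pi(f)\le R(r)\,\sE(f)+r\|f\|_\infty^2,\qquad R(r)=C\,n\,\rho^2\Big(B\log\frac nr\Big)^{19}.
$$
\end{theorem}

\begin{theorem}\label{thm:torus}
Fix $d\ge4$ and $\beta_0\in(0,\beta_c]$, where $\beta_c$ is the critical point of $\ZZ^d$. There are constants $C$ and $c$ such that the
following hold on $\ZZ_L^d$, for all even $L\ge4$ and all $\beta\in[\beta_0,\beta_c]$.
\begin{enumerate}
\item[(i)] Every non-constant $f$ has $\tint(f)\le Cn\log^c\big(n\|f\|_\infty^2/\Var_\pi(f)\big)$.
\item[(ii)] Every $\Gamma$-warm $\mu$ has $\mix(\mu,\delta)\le Cn\log^c(n\Gamma/\delta)$ for $\delta\in(0,1/2]$.
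\item[(iii)] The indicator of an edge has $\tint\ge n/C$, and some $C$-warm $\mu$ has $\mix(\mu,1/C)\ge n/C$.
\end{enumerate}
\end{theorem}

\noindent In particular, $\tint\le n(\log n)^{O(1)}$ for the number of occupied edges, which is the slowest mode seen in simulations, and
for the indicator of $\C_0$, whose mean is $1/\chi$.

We now prove Theorem~\ref{thm:wpi}. The model for the argument is the lamplighter walk, whose relaxation time is comparable to the hitting
time of the underlying graph~\cite{HJ97,PR04}. There one splits a function into orthogonal pieces, one for each lamp, and each piece dies
when the walker reaches its lamp. Our lamps are the clusters of a double random current. Switching a lamp exchanges the two currents on
it. The orthogonality allows a single long worm to serve all lamps at once, a saving that a bound on the congestion of canonical paths
does not capture. The difficulty is that the worm destroys the lamps it runs into. We deal with this by discounting the steps that do so,
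and showing that the discounted worm still reaches each lamp quickly.

Throughout, $\lesssim$ hides constants that depend only on $\Delta,\beta_0,\beta_1$. If $H$ is an induced subgraph, $g_H$ and $\chi^H_v$
refer to the Ising model on $H$. We use three standard facts. The Griffiths inequalities give
\begin{equation}\label{griffiths}
g_H\le g,\qquad\qquad g(z',v)\le g(z,v)/x\quad\text{if }z\sim z'.
\end{equation}
The Simon-Lieb inequality~\cite{Simon80,Lieb80,DCT16} says that for $u\in H$ and $v\notin H$,
\begin{equation}\label{simon}
g(u,v)\le\beta\sum_{y\in H,\;y'\notin H,\;y\sim y'}g_H(u,y)\,g(y',v).
\end{equation}
Newman's inequality~\cite{Newman75} says that $0\le\la\sigma_{z_1}\cdots\sigma_{z_{2k}}\ra\le\EE[\phi_{z_1}\cdots\phi_{z_{2k}}]$, where
$\phi$ is the centred Gaussian field with covariance $g$.

We begin by lifting the chain to random currents~\cite{GHS70,Aizenman82}. A \emph{current} $\omega$ is a finite subset of $E\times[0,1]$,
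and its elements are called \emph{links}. Let $A(\omega)$ be the set of edges that carry an odd number of links, and call
$\partial\omega=\partial A(\omega)$ the set of \emph{sources}. Let $\nu$ be the law of a Poisson process of intensity $\beta$ on each edge,
rescaled so that $\nu(\partial\omega=\emptyset)=1$. Then $\nu(A(\omega)=A)$ is proportional to $x^{|A|}$, and
$\nu(\partial\omega=W)=\la\prod_{v\in W}\sigma_v\ra$. We use two properties of Poisson processes.
\begin{itemize}
\item \emph{Switching.} Under $\nu\otimes\nu$, given the union of the two currents, the links are assigned to them by fair coins.
Hence $\nu\otimes\nu$ is preserved if we choose a set of links as a function of the union, and move each of them to the other current.
\item \emph{Mecke's formula.} $\int\sum_{\ell\in\omega}\varphi(\omega\setminus\ell,\ell)\,d\nu=\beta\iint\varphi(\omega,\ell)\,d\ell\,d\nu$.
\end{itemize}

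A \emph{state} is a tuple $X=(\omega,\xi,u,y)$ with $\partial\omega=\{u\}\symdif\{y\}$ and $\partial\xi=\emptyset$. We call $y$ the
\emph{head}, and we call $X$ \emph{closed} if $u=y$. Let $M$ be the measure on states given by $\nu\otimes\nu$ for each $(u,y)$, and let $M_y$ be its
restriction to head $y$. The image of $M$ under $X\mapsto A(\omega)$ is $(\sum_v\chi_v)\pi$. Let $M_0$ be the law of two independent
sourceless currents. None of our functions of states will depend on $u$ when $u=y$, so they can also be integrated against $M_0$.

A \emph{step} $e$ goes from $X=(\omega,\xi,u,y)$ to $X'=(\omega\symdif\{\ell\},\xi,u,y')$, where $\ell$ is a link on an edge $yy'$.
Define a measure $S$ on steps by drawing $X$ from $M$, and giving $\ell$ counting measure if $\ell\in\omega$ and measure $\beta\,d\ell$
otherwise. By Mecke's formula, $S$ is invariant under reversal of steps. We write $\nabla\Phi=\Phi(X')-\Phi(X)$.

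Subtracting a constant and rescaling, we may assume that $F(X):=f(A(\omega))$ satisfies $|F|\le1$ and $M_0(F)=0$. Put
$D=\int(\nabla F)^2dS$. By reversal, $D$ is twice the contribution of the steps that add a link. For given $A,y,y'$, these steps have mass
$\beta$ times the mass of the states with that $A$ and $y$. The stationary PS chain makes the same move with probability at least
$x/(2\Delta\sum_v\chi_v)$ times the latter mass. Therefore
\begin{equation}\label{dirichlet}
D\lesssim\Big(\sum_v\chi_v\Big)\sE(f).
\end{equation}

A \emph{cluster} of a state is the vertex set of a component of the multigraph $(V,\omega\cup\xi)$. Given some of the clusters and
their links, the remaining links form a pair of currents on the subgraph induced by the remaining vertices. A cluster $K$ is \emph{free} if it is
disjoint from $\partial\omega$. In that case let $\theta_K$ exchange $\omega$ and $\xi$ on $K$. These involutions commute, leave the clusters
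unchanged, and preserve $M$ and $M_0$. For $s\in\{2,4,8,\dots\}$, an \emph{$s$-lamp} is a free cluster with $s\le|K|<2s$. We write
$\sL_s(X)$ for the family of $s$-lamps of $X$, and $\bar K$ for $K$ together with its neighbours in $G$.

Our first task is to discard atypical states. Fix $p\ge\log(2n)$, to be chosen at the end, and put $\Lambda=C_0(Bp)^2$ for a large
constant $C_0$. Call a family $\sL$ of disjoint vertex sets \emph{$s$-sparse} if
\begin{equation}\label{sparse}
\sum_{K\in\sL}\sum_{z\in\bar K}g(v,z)\min\{1,s\,g(v,z)\}\le\Lambda\qquad\text{for all }v\in V.
\end{equation}
A state is \emph{good} if it has the following three properties, and \emph{bad} otherwise.
\begin{enumerate}
\item[(a)] Every vertex meets at most $\Lambda$ links of $\omega\cup\xi$.
\item[(b)] Every cluster $K$ satisfies $\sum_{z\in\bar K}g(v,z)\le\Lambda$ for all $v\in V$.
\item[(c)] For every $s$, the family $\sL_s(X)$ is $s$-sparse.
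\end{enumerate}

\begin{lemma}\label{lem:good}
If $C_0$ is large enough, the bad states have $M$-measure at most $e^{-p}$, and the steps with a bad endpoint have $S$-measure at most $e^{-p}$.
\end{lemma}

\begin{proof}
Fix $u,y,v,s$ and a large constant $C_1$. We show that each property fails on a set of measure $O(e^{-C_1p})$. By~\eqref{griffiths},
replacing $\bar K$ by $K$ in (b) and (c) changes the sums only by a constant factor.

Given its parity, the number of links of a current on an edge is a Poisson variable conditioned on that parity. It has a bounded exponential
moment, which gives (a).

For (b), let $W=\{u\}\symdif\{y\}$. For $T\subseteq V$, switching shows that the event ``every cluster meets $T$ in an even number of
vertices'' has measure $\la\sigma_W\sigma_T\ra\la\sigma_T\ra$, where $\sigma_T=\prod_{z\in T}\sigma_z$. Take $T$ to be the set of vertices that occur an odd number
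of times in a list $z_1,\dots,z_{2k}$. The event then holds whenever the whole list lies in one cluster. Put $a_z=g(v,z)$, and let $\sigma',\phi'$ be
independent copies of $\sigma,\phi$. Summing over lists and using Newman's inequality, we get
$$
\int\max_K\Big(\sum_{z\in K}a_z\Big)^{2k}d(\nu\otimes\nu)
\le\Big\la\sigma_W\Big(\sum_za_z\sigma_z\sigma'_z\Big)^{2k}\Big\ra
\le\Big\la\Big(\sum_za_z\sigma_z\sigma'_z\Big)^{2k}\Big\ra
\le\EE\Big(\sum_za_z\phi_z\phi'_z\Big)^{2k},
$$
where the integral is over $\partial\omega=W$, $\partial\xi=\emptyset$. The last sum is a Gaussian chaos of order two, with variance
$\sum_{z,z'}a_za_{z'}g(z,z')^2\le B\sum_za_z^2\le B^2$. By hypercontractivity~\cite{Janson97}, its $2k$th moment is at most $(2kB)^{2k}$.
Take $k=\lceil C_1p\rceil$ and $\lambda=2ekB$. Outside a set of measure $e^{-2k}$, every cluster has $\sum_{z\in K}g(v,z)\le\lambda$.

For (c), let $q(K)=\sum_{z\in K}g(v,z)\min\{1,sg(v,z)\}$. For two sourceless currents on an induced subgraph $H$, the vertices $z,z'$
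lie in the same cluster with probability $g_H(z,z')^2$. So $z$ lies in an $s$-lamp with probability at most $B/s$, and the expected sum of
$q$ over $s$-lamps is at most $\sum_zs\,g(v,z)^2B/s\le B^2$. Condition on the cluster of the sources, if there is one, and then on one lamp
at a time. This shows that the expected sum of $q(K_1)\cdots q(K_j)$ over ordered $j$-tuples of distinct $s$-lamps is at most $B^{2j}$. Hence
$$
\EE\exp\Big(\sum_{K\in\sL_s}\min\{q(K)/\lambda,1\}\Big)\le\EE\prod_{K\in\sL_s}\big(1+2q(K)/\lambda\big)\le e^{2B^2/\lambda}.
$$
On the event found in the proof of (b), every $q(K)$ is at most $\lambda$. So $\sum_Kq(K)\le2B^2+C_1p\lambda$ outside a set of measure $O(e^{-C_1p})$.

A union bound over $u,y,v,s$ now shows that $M(\mathrm{bad})\lesssim n^4e^{-C_1p}$. The mass of the steps leaving a state is at most $\beta\Delta$ plus the
number of links at its head. By Cauchy-Schwarz and reversal, the steps with a bad endpoint have measure $\lesssim nM(\mathrm{bad})^{1/2}$.
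Taking $C_1$ large completes the proof.
\end{proof}

From now on, $\eta$ denotes any quantity that is $\lesssim(np)^ce^{-p}$ for an absolute constant $c$. Since $B,\chi,\rho\le n$, all contributions
of bad states below are of this form.

The next lemma moves the head to a prescribed vertex, leaving prescribed clusters intact. Let $\sS$ be a family of disjoint vertex
sets, and let $H$ be the subgraph induced by the other vertices. Let $\Omega_\sS$ be the set of states in which every member of $\sS$ is a
free cluster. Let $S_\sS$ be the restriction of $S$ to the steps that start in $\Omega_\sS$ and cross an edge of $H$. In integrals over steps,
$z$ denotes the head before the step.

\begin{lemma}\label{lem:transport}
For bounded $\Phi$ and $y\in H$,
\begin{equation}\label{transport}
\big|M_y(\Phi;\Omega_\sS)-\chi^H_y\,M_0(\Phi;\Omega_\sS)\big|\le\frac1x\int g(z,y)\,|\nabla\Phi|\,dS_\sS .
\end{equation}
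If $\Phi\ge0$, then for every $y\in V$,
\begin{equation}\label{transport2}
M_y(\Phi;\Omega_\sS)\le\chi\,M_0(\Phi;\Omega_\sS)+\frac1x\int g(z,y)\,|\nabla\Phi|\,dS_\sS .
\end{equation}
\end{lemma}

\begin{proof}
Let $y\in H$. Fix $u\in H$, the current $\xi$, and all links outside $H$. Start with $\omega$ sourceless, and introduce an auxiliary current $\zeta$
on $H$ with sources $\{u\}\symdif\{y\}$. Its measure is the analogue of $\nu$ on $H$, and so has total mass $g_H(u,y)$. Choose a self-avoiding
path of links from $u$ to $y$ as a function of $\omega\cup\zeta$. Move its links, in order, to the other current. Each move is a
step for $\omega$, and at the end $\omega$ has the sources and $\zeta$ has none. By switching, the difference on the left of~\eqref{transport} is the
integral, summed over $u$, of the total change of $\Phi$ along these steps.

Consider the move of a link $\ell$ that takes the head from $z$ to $z'$. Just before it, $\partial\omega=\{u\}\symdif\{z\}$ and
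$\partial\zeta=\{z\}\symdif\{y\}$. The union determines the path, so the present pair of currents and $\ell$ determine the initial pair. This
correspondence preserves measure. If $\ell\in\omega$, integrating out $\zeta$ gives at most $g_H(z,y)$. If $\ell\in\zeta$, Mecke's formula gives
at most $g_H(z',y)\,\beta\,d\ell$. Now~\eqref{griffiths} gives~\eqref{transport}, and hence~\eqref{transport2} for $y\in H$. If $y\notin H$, the head
lies in a free cluster, so the state is closed and $M_y(\Phi;\Omega_\sS)=M_0(\Phi;\Omega_\sS)$.
\end{proof}

Until further notice we fix $s$, and drop it from the terms lamp and sparse. We show next that the worm can switch a lamp that is next to its head.

\begin{lemma}\label{lem:swap}
We have $\displaystyle\sK:=\int\sum_{K\in\sL_s(X):\,y\in\bar K}\big(F-F\circ\theta_K\big)^2\,dM\lesssim s\Lambda^2D+\eta$.
\end{lemma}

\begin{proof}
We may restrict to good $X$. If $y\notin K$, choose a neighbour $v\in K$ of $y$, and add to $\omega$ a uniformly random link $\ell_0$ on $yv$.
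This step, taken from $X$ and from $\theta_KX$, contributes $O(D)$ to $\sK$. If $y\in K$, so that $u=y$, put $v=y$ and add nothing.
In both cases it remains to switch $K$ with the head at $v$.

The links of $\omega\cup\xi$ inside $K$ form a connected multigraph with even degrees. Choose an Euler circuit from $v$, as a function of these
links and of $v$. By (a), its length is at most $s\Lambda$. Move its links, in order, to the other current. Since $F$ does not depend on $\xi$,
the square of the total change in $F$ is at most $s\Lambda$ times the sum of $(\nabla F)^2$ over the resulting steps of $\omega$.

When the head is at $z$, the two currents have sources $\{u\}\symdif\{z\}$ and $\{v\}\symdif\{z\}$. Moreover, $v$ is joined to $u$ in
$\omega$, either trivially or by links that the circuit does not use. Given $v$ there are at most $\Delta+1$ choices of $y$. Given $v$ and $y$, the union of
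the currents determines $\ell_0$ (the only link on $yv$), the set $K$ and the circuit. We can therefore integrate out the second current as in
Lemma~\ref{lem:transport}, using Mecke's formula for $\ell_0$. This bounds the remaining contribution to $\sK$ by a constant times
$$
s\Lambda\int\Big(\sum_{v\text{ joined to }u\text{ in }\omega}g(v,z)\Big)(\nabla F)^2\,dS .
$$
Here we have reinserted an independent sourceless $\xi$, which has total mass one. For steps that start at a good state, the inner sum is at most
$\Lambda$ by (b). The other steps contribute $\eta$.
\end{proof}

We now split $F$ into one piece for each lamp. Let $P_K$ be the operator that averages a function with its composition with $\theta_K$.
Fix a total order on the subsets of $V$. On the set $\Omega_K$ of states in which $K$ is a lamp, define
$$
F_K=(1-P_K)\prod_{J\in\sL_s(X),\;J<K}P_J\,F,
$$
and put $F_K=0$ elsewhere. Then $|F_K|\le1$. On each orbit of the group generated by the lamp switches, the $F_K$ are orthogonal, and their sum is
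$(1-\Pi_s)F$, where $\Pi_s=\prod_{J\in\sL_s(X)}P_J$.

For a step $e$, let $\sL(e)$ be the family of lamps of its starting state that are disjoint from the edge it crosses. The end state gives the same family.
Put $\kappa(e)=1$ if no lamp of either state meets that edge, and $\kappa(e)=1/s$ otherwise. Define
$$
D_K=\int_{K\in\sL(e)}\kappa\,(\nabla F_K)^2\,dS,\qquad E_K=M\big(F_K^2;\;y\in\bar K\big).
$$
The discount $\kappa$ is what makes these energies summable over $K$.

\begin{lemma}\label{lem:sum}
We have $\sum_K(D_K+E_K/s)\lesssim\Lambda^3D+\eta$.
\end{lemma}

\begin{proof}
On each orbit $\|F_K\|\le\|(1-P_K)F\|$, so $\sum_KE_K\le\sK$, and Lemma~\ref{lem:swap} applies.

For an edge $j$ at the head and a lamp $K$ disjoint from $j$, let $Q_K^j=(1-P_K)\prod P_J$, the product being over the lamps $J<K$ that are
disjoint from $j$. For a step $e$ across $j$,
$$
\nabla F_K=\nabla(Q_K^jF)+(F_K-Q_K^jF)(X')-(F_K-Q_K^jF)(X).
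$$
The switches of the lamps in $\sL(e)$ commute with the step and preserve $S$. On each of their orbits, the $Q_K^j$ are mutually orthogonal
projections and $\nabla(Q_K^jF)=Q_K^j\nabla F$. So the first terms contribute $O(D)$ to $\sum_KD_K$.

The other two terms vanish unless $\kappa=1/s$, and by reversal it is enough to treat the last one. It depends only on $X$ and $j$. From a good $X$,
the steps across $j$ have mass at most $\beta+\Lambda$. We can thus replace $S$ by $(\beta+\Lambda)M$ and a sum over $j$, at a cost of $\eta$.
On an orbit of all the lamp switches,
$$
\sum_K\|F_K-Q_K^jF\|^2\le\sum_K\sum_{J\cap j\ne\emptyset}\|Q_K^j(1-P_J)F\|^2\le\sum_{J\cap j\ne\emptyset}\|(1-P_J)F\|^2 .
$$
Every lamp $J$ that meets $j$ has $y\in\bar J$. These terms therefore contribute $\lesssim(\Lambda/s)\sK+\eta$, and Lemma~\ref{lem:swap} completes the proof.
\end{proof}

It remains to bound $F_K$ on closed states in terms of $D_K$ and $E_K$. For this we need a weight that can absorb the discount. Fix a set $K$ with
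$s\le|K|<2s$ that satisfies the inequality in (b). Write $(g*b)(z)=\sum_yg(z,y)b(y)$ and $|b|_1=\sum_z b(z)$ for $b\ge0$. For a family $\sL$ of
disjoint sets with sizes in $[s,2s)$, put
$$
a=\frac{\mathbf 1_{\bar K\setminus K}}{4\Delta\Lambda s},\qquad t(z;\sL)=|\{J\in\sL:z\in\bar J\}|,\qquad w=1+st .
$$
Call a function $\varphi(z;\sL)$ \emph{positive} if $\varphi(z;\sL)=\sum_{\sS\subseteq\sL}c_\sS(z)$, with coefficients $c_\sS(z)\in[0,\infty]$
that do not depend on $\sL$. Positive functions increase with $\sL$. They include $a$ and $w$, and they are closed under sums, products and the map $\varphi\mapsto g*\varphi$.

\begin{lemma}\label{lem:weight}
There is a positive function $b$ such that, with $h=g*b$,
$$
b=a+\frac{wh^2}{8\Lambda},\qquad\text{and}\qquad |b|_1\le1,\quad h\le1/s\quad\text{whenever $\sL$ is sparse}.
$$
\end{lemma}

\begin{proof}
Put $b_0=a$ and $b_{i+1}=a+w(g*b_i)^2/(8\Lambda)$. The coefficients of $b_i$ increase with $i$, and we let $b$ be the limit. Fix a sparse $\sL$, and
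write $\|b\|=\max\{|b|_1,\,s\max(g*b)\}$. By (b), $\|a\|\le1/2$. So it suffices to show that $\|b\|\le1$ implies $\|wh^2\|\le4\Lambda$, where $h=g*b$.

By Minkowski's inequality, $|h^2|_1\le B$. Split $g=g_1+g_2$, where $g_1=g\mathbf 1\{g>1/s\}$, so that $g_1+sg_2^2=g\min\{1,sg\}$. Since
$g_1*b\le1/s$ and $|b|_1\le1$,
$$
sh^2\le2s(g_1*b)^2+2s(g_2*b)^2\le2\,(g_1+sg_2^2)*b .
$$
By~\eqref{sparse}, this gives $s|th^2|_1\le2\Lambda$. Hence $|wh^2|_1\le B+2\Lambda$. Next, using $h\le1/s$ and $g_2\le1/s$,
$$
s\,g*(wh^2)\le g*h+g_1*t+s|th^2|_1\le B+\Lambda+2\Lambda .
$$
Here $g*h\le B$ by Cauchy-Schwarz, and $g_1*t\le\Lambda$ by~\eqref{sparse}. Since $B\le\Lambda$, we are done.
\end{proof}

\begin{lemma}\label{lem:hardy}
Suppose that $\chi\ge2\rho\Lambda$. Let $\eta_K$ be the $S$-measure of the steps $e$ that have a bad endpoint and $K\in\sL(e)$. Then
$$
\chi\,M_0(F_K^2;\,\mathrm{good})\lesssim\rho^2\Lambda^6\,(D_K+E_K/s+\eta_K).
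$$
\end{lemma}

\begin{proof}
We may assume that $K$ satisfies the inequality in (b), since otherwise the left side vanishes. Let $\Phi=F_K^2$ if $\sL_s(X)$ is sparse, and
$\Phi=0$ otherwise. With $h$ as in Lemma~\ref{lem:weight}, put
$$
m=\chi M_0(\Phi),\qquad Q=\int\Phi\cdot(wh^2)(y;\sL_s(X))\,dM,\qquad I=\int_{K\in\sL(e)}h(z;\sL(e))\,|\nabla\Phi|\,dS .
$$
Subfamilies of sparse families are sparse. So $h(z;\sL(e))\le1/s$ whenever $\nabla\Phi\ne0$, and all three quantities are finite. We prove three
inequalities between them.

First, let $H$ be induced by $V\setminus K$, and sum~\eqref{simon} over $u\in H$ and $v\in K$. By (b), the left side is at least
$s(\chi/\rho-\Lambda)\ge s\chi/(2\rho)$, and the right side is at most $\beta\Delta\Lambda\sum_{y\in\bar K\setminus K}\chi_y^H$. Hence
$\sum_ya(y)\chi^H_y\gtrsim\chi/(\rho\Lambda^2)$. Multiply~\eqref{transport}, for $\sS=\{K\}$, by $a(y)$ and sum over $y$. Since $a\le1/s$ and $g*a\le h$,
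\begin{equation}\label{one}
m\lesssim\rho\Lambda^2\,(E_K/s+I).
\end{equation}

Second, write the positive function $\varphi=wh^2/(8\Lambda)$ as $\sum_{\sS\subseteq\sL}c_\sS$. Apply~\eqref{transport2} to the family $\sS\cup\{K\}$,
multiply by $c_\sS(y)$, and sum over $y$ and $\sS$. A step is counted for $\sS$ exactly when $\sS\cup\{K\}\subseteq\sL(e)$. Since $g*\varphi\le h$,
and $|\varphi|_1\le1$ wherever $\Phi\neq0$, we get
\begin{equation}\label{two}
\frac{Q}{8\Lambda}\le m+\frac Ix .
\end{equation}

Third, we bound $I$. The steps with a bad endpoint contribute at most $\eta_K$. For any other step $e$, choose an endpoint $Y$, with head $y$, as
follows. If $\kappa(e)=1/s$, let $Y$ be an endpoint that has a lamp meeting the crossed edge. Otherwise let $Y$ be either endpoint. Then
$$
\kappa(e)^{-1}\le w(y;\sL_s(Y)),\qquad h(z;\sL(e))\le h(y;\sL_s(Y))/x,\qquad
|\nabla\Phi|\le2|F_K(Y)|\,|\nabla F_K|+(\nabla F_K)^2 .
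$$
As $h\le1/s\le\kappa$, the term $(\nabla F_K)^2$ contributes at most $D_K$ to $I$. To the other term we apply Cauchy-Schwarz with weight $\kappa$.
By reversal we may let the steps start at $Y$, and by (a) the steps leaving $Y$ have mass $O(\Lambda)$. This gives
\begin{equation}\label{three}
I\lesssim(\Lambda D_KQ)^{1/2}+D_K+\eta_K .
\end{equation}

Inserting~\eqref{two} into~\eqref{three} and solving for $I$ gives $I\lesssim\Lambda(D_Km)^{1/2}+\Lambda^2D_K+\eta_K$. Inserting this
into~\eqref{one} and solving for $m$ gives $m\lesssim\rho^2\Lambda^6(D_K+E_K/s+\eta_K)$. Finally, $\Phi=F_K^2$ on good states.
\end{proof}

We can now assemble the pieces. A state has at most $n$ lamps, so $\sum_K\eta_K\le ne^{-p}$. If $\chi\ge2\rho\Lambda$, then
Lemmas~\ref{lem:good}, \ref{lem:sum} and~\ref{lem:hardy} give
\begin{equation}\label{scale}
\chi\,M_0\big(((1-\Pi_s)F)^2\big)=\chi\sum_KM_0(F_K^2)\lesssim\rho^2\Lambda^9D+\eta .
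\end{equation}
If $\chi<2\rho\Lambda$, the closed states with $y\in K$ show that $E_K\ge sM_0(F_K^2)$, and~\eqref{scale} follows from Lemma~\ref{lem:sum} alone.

Now let $s$ vary. On $L^2(M_0)$ the $\Pi_s$ are commuting orthogonal projections. Every function in the range of their product $\Pi$ is symmetric in
$\omega$ and $\xi$. The symmetrization of $F$ is the average of two independent centred copies of $F$, so $M_0((\Pi F)^2)\le\frac12M_0(F^2)$.
There are at most $\log_2n$ values of $s$, and therefore
\begin{equation}\label{closed}
\chi\,M_0(F^2)\le2\chi\sum_sM_0\big(((1-\Pi_s)F)^2\big)\lesssim\rho^2\Lambda^9(\log n)\,D+\eta .
\end{equation}

To pass from closed states to all states, sum~\eqref{transport2} over $y$, with $\sS=\emptyset$ and $\Phi=F^2$. By reversal we need only count the steps that add a
link, and these have mass at most $\beta\Delta$ from each state. Using $|\nabla F^2|\le2|F(X)||\nabla F|+(\nabla F)^2$, we get
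$$
M(F^2)\lesssim n\chi\,M_0(F^2)+\chi\big(M(F^2)D\big)^{1/2}+\chi D,
\qquad\text{so}\qquad M(F^2)\lesssim n\chi\,M_0(F^2)+\chi^2D .
$$
By Cauchy-Schwarz, $\chi^2\le nB$. Since $\Var_\pi(f)\le M(F^2)/\sum_v\chi_v$, it follows from~\eqref{dirichlet} and~\eqref{closed} that
$\Var_\pi(f)\lesssim n\rho^2(Bp)^{19}\sE(f)+\eta$. Choosing $p$ to be a large constant multiple of $\log(n/r)$ makes the last term smaller than any given constant multiple of $r$.
Undoing the normalization of $f$ proves Theorem~\ref{thm:wpi}.

The consequences for the dynamics follow in a standard way~\cite{Liggett91,RW01}. As $P$ is lazy, $\Var_\pi(Pf)\le\Var_\pi(f)-\sE(f)$.
Also $\|Pf\|_\infty\le\|f\|_\infty$. Iterating Theorem~\ref{thm:wpi} gives
\begin{equation}\label{decay}
\Var_\pi(P^tf)\le e^{-t/R(r)}\,\Var_\pi(f)+r\|f\|_\infty^2 .
\end{equation}
Let $f$ be the density of a $\Gamma$-warm $\mu$, and take $r=\delta^2/\Gamma^2$. Then $\Var_\pi(f)\le\Gamma$ and
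$\|\mu P^t-\pi\|_{\mathrm{TV}}\le\frac12\Var_\pi(P^tf)^{1/2}$, so
\begin{equation}\label{warm}
\mix(\mu,\delta)\lesssim n\rho^2B^{19}\log^{20}(n\Gamma/\delta).
\end{equation}
For general $f$, we have $\mathrm{Cov}_\pi(f,P^tf)\le\Var_\pi(P^{\lfloor t/2\rfloor}f)$. Put $T=\lceil\rel\log(2\rel)\rceil$, which is polynomial in
$n$ by~\cite{CGHT14}. The terms with $t>T$ contribute at most $1/2$ to $\tint(f)$. For the others we use~\eqref{decay} with
$r=\Var_\pi(f)/(2T\|f\|_\infty^2)$. This gives
\begin{equation}\label{tint}
\tint(f)\lesssim n\rho^2B^{19}\log^{19}\big(n\|f\|_\infty^2/\Var_\pi(f)\big).
\end{equation}
Thus the PS algorithm decorrelates in near-linear time on any family of transitive graphs of bounded degree whose bubble diagram is at most polylogarithmic.

To deduce Theorem~\ref{thm:torus}, we must verify this condition on the torus, including at $\beta_c$ itself. We have not found the required bound in the
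literature; see~\cite{LPS24} for the torus just below $\beta_c$. We therefore include a proof, without claiming priority for it. It uses the duplicated spins
of~\cite{Lebowitz74}, and a comparison of a graph with its double covers in the spirit of~\cite{Ruozzi12}.

\begin{lemma}\label{lem:bubble}
On $\ZZ_L^d$, with $d\ge4$, even $L\ge4$ and $\beta\le\beta_c$, we have $B\le C\log^cn$, with constants that depend only on $d$.
\end{lemma}

\begin{proof}
By the Griffiths inequalities we may take $\beta=\beta_c$. Let $m_{\mathbb T}(h)$ be the magnetization per site of a torus $\mathbb T$ when the Gibbs weight
is multiplied by $\exp(h\sum_v\sigma_v)$, with $h>0$. We claim that $m_{\mathbb T}(h)\le m_{\mathbb T'}(h)$ if $\mathbb T'$ is obtained by doubling one side of $\mathbb T$.

View $\mathbb T'$ as two copies of the vertex set $V$ of $\mathbb T$, carrying spins $\sigma$ and $\sigma'$. Each edge of $\mathbb T$ lifts to a parallel or a crossed pair of edges. With
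$\sigma^\pm=(\sigma\pm\sigma')/2$, the pair over $uv$ contributes $2\beta(\sigma^+_u\sigma^+_v\pm\sigma^-_u\sigma^-_v)$ to the exponent, with the minus sign if it is
crossed. The set $U=\{v:\sigma_v=\sigma'_v\}$ thus has law proportional to $Z_h(U)\tilde Z(V\setminus U)$. Here $Z_h$ is the partition function of the induced
subgraph with coupling $2\beta$ and field $2h$, and $\tilde Z$ is the zero-field one with the signs of the crossed edges reversed. Given $U$, the
mean of $\sum_v\sigma_v^+$ is an increasing function of $U$, by the Griffiths inequalities.

The same formulas with $Z_0$ in place of $\tilde Z$ describe two independent copies of $\mathbb T$. The weight $Z_h(U)Z_0(V\setminus U)$ satisfies the FKG lattice
condition, because the Griffiths inequalities make the logarithm of the partition function increasing and supermodular in the couplings and fields. The ratio
$\tilde Z(W)/Z_0(W)$ is the probability, for the free random-cluster model on $W$, that every open cycle contains an even number of crossed edges. It
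decreases with $W$~\cite{Grimmett06}, and so increases with $U=V\setminus W$. The FKG inequality proves the claim.

Doubling all sides repeatedly, we see that $m_{\mathbb T}(h)$ is at most the magnetization of the plus state on $\ZZ^d$. Aizenman and Fern\'andez~\cite{AF86} proved that at
$\beta_c$ this is at most $Ch^{1/3}|\log h|^{c'}$ for $h\le1/2$, where $c'=0$ if $d\ge5$. In the other direction, let $\sM=\sum_v\sigma_v$ and $h=(n\chi)^{-1/2}$.
Newman's inequality gives $\la e^{h\sM}\ra\le e^{1/2}$ in zero field, so
$$
m_{\mathbb T}(h)=\frac{\la\sM\sinh(h\sM)\ra}{n\la e^{h\sM}\ra}\ge e^{-1/2}h\chi=e^{-1/2}(\chi/n)^{1/2}.
$$
Comparing the two bounds gives $\chi^2\le Cn\log^{3c'}n$. Finally, the infrared bound~\cite{FSS76} says that $0\le\hat g(k)\le C|k|^{-2}$ for non-zero momenta
$k\in(-\pi,\pi]^d$. By Parseval's identity, $B\le\chi^2/n+Cn^{-1}\sum_{k\ne0}|k|^{-4}$, and the last term is $O(\log n)$ for $d\ge4$.
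\end{proof}

Since $\rho=1$ on the torus, parts (i) and (ii) of Theorem~\ref{thm:torus} follow from~\eqref{tint}, \eqref{warm} and Lemma~\ref{lem:bubble}. For (iii), let $f$ be the
indicator of an edge. Taking the symmetric difference with a plaquette through that edge changes $\pi$ by a factor of at most $x^{-4}$. So the mean of $f$ is
bounded away from $0$ and $1$. By symmetry, a stationary step changes $f$ with probability at most $1/(2dn)$, whence $\sE(f)\le1/(4dn)$. The spectral theorem
and Jensen's inequality give $\tint(f)\ge\max\{\frac12,\Var_\pi(f)/\sE(f)-\frac12\}\gtrsim n$. Likewise $\mu=\pi(\,\cdot\,|\,f=1)$ is $O(1)$-warm, and the chain started from $\mu$
changes $f$ within $t$ steps with probability $O(t/n)$. This completes the proof of Theorem~\ref{thm:torus}.

We end with two limitations. The first is the term $r\|f\|_\infty^2$, which comes from the bad states. Theorem~\ref{thm:wpi} does not exclude a slower eigenfunction
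concentrated on a set of superpolynomially small probability. By Theorem~\ref{thm:torus}, such a mode would have no effect on the exponent of any observable with polynomial
range and variance, or on runs from a polynomially warm start. Ruling it out would determine $\rel$ as well, and seems to require a separate argument showing that unusually dense
regions of loops dissolve quickly.

The second is that the bubble diagram is expected to grow like a power of $L$ on the critical torus $\ZZ_L^3$, where our bound is then far from sharp. We have made no effort to
lower the exponent $19$. The way $B$ enters the proof, as the energy of the flow that carries the head to a given site, suggests that $\rel\lesssim nB$ on transitive graphs, up to
logarithms. Proving this would be a natural next step towards the three-dimensional question raised in~\cite{CGHT14}.

\end{document}
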